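# Edge Connectivity Determines the Optimal Rate of Trust-Based Resilient Consensus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast consensus can be reached when an arbitrary number of agents are malicious and each agent receives stochastic trust values for its neighbors. Let $k$ be the smaller of the edge connectivity of the legitimate network and the least number of legitimate agents that hear a malicious agent. Let $\gamma$ be the margin separating the mean trust values from $1/2$. We give a polynomial-time protocol that reaches the exact nominal consensus value in finite time, with error exponent $-\frac k2\ln(1-4\gamma^2)\ge 2k\gamma^2$. Yemini, Nedić, Goldsmith and Gil obtained the exponent $2\gamma^2$. Our protocol needs no knowledge of the topology or of the trust statistics, and we prove that its exponent is the best possible guarantee on every network. When agents must commit to a value with error probability $\delta$, we determine the optimal expected time to first order as $\delta\to0$, for every network and all trust distributions.

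## I. Introduction

Without side information, agreement in a network requires the number of malicious agents to be below half of the connectivity [2]. Yemini, Nedić, Goldsmith and Gil [1] removed this restriction by giving each agent a noisy trust value for each neighbor in every round. The values have mean $1/2+d$ for legitimate neighbors and $1/2+c$ for malicious ones, where $c<0<d$. They proved almost sure agreement against any number of malicious agents. Their bound on the deviation from the nominal consensus value, and the failure probability in their convergence rate theorem, decay with exponent $2\gamma^2$, where $\gamma=\min\{d,|c|\}$.

That exponent comes from a test on a single link, so it is the same for a path and for a complete graph. We ask for the best exponent over all protocols. Let $\lambda$ be the edge connectivity of the legitimate network, and let $\mu$ be the least number of legitimate agents that hear a malicious agent. Put
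$$k=\min\{\lambda,\mu\},\qquad C(a)=-\tfrac12\ln(1-4a^2)\ge 2a^2 .$$
Our results are the following.

1) **Convergence and deviation:** One polynomial-time protocol reaches the exact nominal value in finite time on every unknown directed network whose legitimate part is strongly connected. Its error exponent is at least $kC(\gamma)$ (Theorem 1).

2) **Optimal rate:** On each network, no protocol that converges for all informative trust distributions can guarantee more than $kC(\gamma)$ (Theorem 2 and Corollary 2).

3) **Optimal time to certify:** The least expected time for all legitimate agents to commit to the nominal value, with error probability $\delta$, is $(1+o(1))\ln(1/\delta)/\Gamma$. Here $\Gamma$ is an explicit weighted minimum cut. One protocol attains this for all networks and distributions (Theorem 3).

Section II gives the model and Section III contains the protocols and proofs. Section IV evaluates an example, Section V discusses limitations, and Section VI concludes.

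### A. Related Work

The model of [1] has been extended to confidence-weighted updates [3] and to dynamic attacks [4]. Hadjicostis and Domínguez-García [5] and Dayı et al. [6] eliminate the asymptotic deviation, so exact convergence by itself is not new. Akgün et al. [7] propagate trust opinions through directed graphs. All these analyses wait until every link is classified correctly by its own receiver. For the rule of [1] and Bernoulli observations with $d=|c|$, the tail of that waiting time has exponent $C(\gamma)$ on every network. Kaminsky et al. [8] use trust values to exclude malicious agents uniformly in time.

The closest work on pooling trust is the crowd vetting of Mallmann-Trenn, Cavorsi and Gil [9]. They show that voting among common neighbors reduces the number of observations needed, with bounds up to constant factors. If the endpoints of every link of an undirected graph have $r$ other legitimate neighbors in common, then $k>r$. On the other hand, $k$ can be arbitrarily large in a graph without triangles.

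Mallick and Chebolu [10] find exact exponents for Byzantine hypothesis testing with a known graph, signatures, a bound on the number of faults, and unrestricted computation. Our converse uses the same classical idea of simulating two worlds.

**Contributions in the context of previous work:** We borrow several tools. Bounding an attacker's influence by a cut goes back to flow-based trust metrics [11]. The relation between flow and rank comes from random network coding [12], [13]. Our sequential protocol uses betting mixtures [14], [15] and a local consistency check in the style of proof labeling [16]. The change of measure is that of [17]. To our knowledge, the optimal rates, and protocols that attain them without signatures or knowledge of the graph, are new.

## II. Problem Description

### A. The Model

The agents $\mathbb V=\{1,\dots,n\}$ communicate in synchronous rounds over a directed graph $\mathbb G$. Agent $i$ hears the agents in $\mathcal N_i$, and we call $(i,j)$ a link if $j\in\mathcal N_i$. The undirected graphs of [1] are a special case.

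An unknown nonempty set $\mathcal L$ of agents is legitimate, and $\mathcal M=\mathbb V\setminus\mathcal L$ is malicious. We consider only links with $i\in\mathcal L$. They form the sets $E_{\mathcal L}$ of legitimate links ($j\in\mathcal L$) and $E_{\mathcal M}$ of malicious links ($j\in\mathcal M$).

A legitimate agent knows $n$, its index, $\mathcal N_i$, its initial value $x_i(0)\in[-\eta,\eta]$, and the immediate sender of each message it receives. It broadcasts one message per round. Malicious agents collude, see all observations and messages so far, and may send arbitrary, different messages to different receivers. They cannot foresee future coin tosses. We call their strategy an *attack*.

In round $t\ge0$, agent $i\in\mathcal L$ observes $\alpha_{ij}(t)\in[0,1]$ for each $j\in\mathcal N_i$. Let $\mathcal F_t$ be the history before round $t$.

**Assumption 1.**

1. The subgraph $\mathbb G_{\mathcal L}$ induced by $\mathcal L$ is strongly connected.
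2. Given $\mathcal F_t$, the observations of round $t$ are independent. For unknown constants $-1/2<c<0<d<1/2$, their conditional means are at least $1/2+d$ on legitimate links and at most $1/2+c$ on malicious links.

This is weaker than the assumptions of [1].

The nominal matrix $\overline W_{\mathcal L}$ of [1] is row-stochastic, with off-diagonal entries $1/\max\{|\mathcal N_i\cap\mathcal L|+1,\kappa\}$ on legitimate links and zero elsewhere. Here $\kappa$ is a fixed known parameter. The matrix is primitive, so its stochastic left Perron vector $v$ is positive. The *nominal value* is $x^*=v'x_{\mathcal L}(0)$.

**Definition 1 (Critical sets).** For nonempty $S\subsetneq\mathcal L$, let $B_S$ be the set of links $(i,j)$ with $i\in S$ and $j\in\mathcal L\setminus S$. For a malicious agent $m$ heard by some legitimate agent, let $B_m$ be the set of links $(i,m)$. These are the *critical sets*. Put
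$$\lambda=\min_S|B_S|,\qquad \mu=\min_m|B_m|,\qquad k=\min\{\lambda,\mu\}.$$

An empty minimum is infinite, and the corresponding terms in our bounds are omitted. We exclude the trivial case $k=\infty$.

A *scenario* consists of a graph, a set $\mathcal L$ with $\mathbb G_{\mathcal L}$ strongly connected, initial values, and a law $P_e$ on $[0,1]$ for each link $e$. The observations on $e$ are i.i.d. with law $P_e$ and independent of everything else. The mean of $P_e$ is above $1/2$ on legitimate links and below $1/2$ on malicious links. A *Bernoulli scenario* has the laws $\mathrm{Ber}(1/2+d)$ and $\mathrm{Ber}(1/2+c)$, respectively.

For a law $P$ with mean above $1/2$, define
$$\psi_P(s)=-\ln E_P\,e^{-s(\alpha-1/2)},\qquad J_P=\sup_{s>0}\psi_P(s).$$
If the mean is below $1/2$, replace $\alpha-1/2$ by $1/2-\alpha$. Call $P$ *two-sided* if it has mass on both sides of $1/2$. In that case the supremum is attained at a unique point $s_P$. For $P=\mathrm{Ber}(1/2\pm a)$ we have $J_P=C(a)$.

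### B. Problem Definition

A protocol is *consistent* if $x_i(t)\to x^*$ in probability for all $i\in\mathcal L$, in every scenario and under every attack. Its *exponent* in a scenario is the infimum, over attacks, agents $i\in\mathcal L$ and $\epsilon>0$, of
$$\liminf_{t\to\infty}-\tfrac1t\ln\mathbb P\big(|x_i(t)-x^*|>\epsilon\big).$$

**Problem 1.** Find the largest exponent of a consistent protocol.

In the second problem, each agent may commit once, irrevocably, to a value, and it continues to communicate afterwards. A protocol is *$\delta$-safe* if, in every scenario and under every attack, the probability that some legitimate agent commits to a value other than $x^*$ is at most $\delta$. Let $\tau$ be the time by which all legitimate agents have committed.

**Problem 2.** Find the least value of $E\tau$ for a $\delta$-safe protocol.

## III. Analysis

We use Ville's inequality: a nonnegative supermartingale satisfies $\mathbb P(\sup_{t\ge T}M_t\ge a)\le EM_T/a$. For a quantity $f$ defined on links and a set $B$ of links, $f(B)$ denotes the sum over $B$.

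### A. Exact Convergence and Its Rate

To exceed the single-link exponent, agents must pool their observations. The difficulty is that a misclassified neighbor can forge reports in anyone's name. We therefore attach to each report a subspace, whose dimension measures how much trust the report has flowed through.

**Protocol 1.** At every time $T\ge1$ the agents launch a *run* of $4n$ rounds. Runs proceed in parallel. For $j\in\mathcal N_i$, the run uses
$$\beta_{ij}(T)=\sum_{t<T}\big(\alpha_{ij}(t)-\tfrac12\big),\qquad z_{ij}=\lfloor\beta_{ij}(T)\rfloor+1,\qquad w_{ij}=\max\{z_{ij},0\}.$$
Set $z_{ij}=0$ for $j\notin\mathcal N_i$, and note that $|z_{ij}|\le T$. Let $N=3n^2T$, and let $\mathbb F$ be the smallest field of characteristic two with $|\mathbb F|\ge 6n^42^nTe^{nT^2}$.

*Step 1 (spreading, $3n$ rounds).* A *statement* is a triple $\sigma\in\mathbb V\times\mathbb V\times\{-T,\dots,T\}$. Agent $i$ *asserts* the $n$ statements $(i,j,z_{ij})$, $j\in\mathbb V$. For every statement it keeps a subspace of $\mathbb F^N$. This is initially $\mathbb F^N$ if it asserts the statement, and $\{0\}$ otherwise.

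In each round, agent $i$ broadcasts bases of its subspaces. Then, for each statement and each $j\in\mathcal N_i$, it draws $w_{ij}$ independent uniform vectors from the subspace received from $j$ and adds them to its own subspace. Malformed messages are read as $\{0\}$. The final dimension is the *support* of the statement at $i$.

*Step 2 (selection).* Call a set of statements *closed* if it has the form $\{(u,j,\hat z_{uj}):u\in U,\ j\in\mathbb V\}$, where $i\in U$ and
$$\sum_{u\in U}\hat z_{uj}\le0\qquad\text{for all } j\notin U.$$
Agent $i$ finds the largest $\ell\le N$ for which the set $\Sigma_\ell$ of statements with support at least $\ell$ is closed. It lets $\hat{\mathcal L}_i$ be the corresponding set $U$. If there is no such $\ell$, it sets $\hat{\mathcal L}_i=\{i\}$.

*Step 3 (evaluation, $n$ rounds).* The agents flood the records $(u,x_u(0),\mathcal N_u)$. Agent $i$ listens only to $\mathcal N_i\cap\hat{\mathcal L}_i$ and keeps the first record it has for each index. It sets $x_i(T+4n)$ to the nominal value of the network described by its records, clipped to $[-\eta,\eta]$. If this value is undefined, it uses $x_i(0)$.

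There are $n^2(2T+1)$ statements, and a field element has $O(nT^2)$ bits. Hence communication and computation per round are polynomial in $n$ and $T$, counting operations on real inputs at unit cost.

Call the time $T$ *good* if the following hold:

- **(G1)** $2w(B_S)>3w(E_{\mathcal M})$ and $z(B_S)>0$ for every $S$.
- **(G2)** $z(B_m)\le0$ for every $m$.

The rule of [1] trusts $j$ when $\beta_{ij}\ge0$. If that rule classifies every link correctly, then $T$ is good. A good time, however, also allows many misclassified links.

**Lemma 1.** Write $X=\alpha_{ij}(t)-1/2$. Suppose that positive numbers $s,s',a_1,a_2,a_3$ satisfy, for all $t$,
$$E[e^{-sX}\mid\mathcal F_t]\le e^{-a_1}\quad\text{on }E_{\mathcal L},$$
$$E[e^{3sX/2}\mid\mathcal F_t]\le e^{-a_2},\qquad E[e^{s'X}\mid\mathcal F_t]\le e^{-a_3}\quad\text{on }E_{\mathcal M}.$$
Put $\rho_1=e^{-a_1T}$, $\rho_2=e^{3s/2-a_2T}$ and $\rho_3=e^{s'-a_3T}$. If $\rho_1,\rho_2\le n^{-2}$ and $\rho_3\le1$, then
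$$\mathbb P(\text{some }T'\ge T\text{ is not good})\le 3(n^2\rho_1)^\lambda+n\rho_3^{\mu}.$$

*Proof.* Suppose that (G1) fails at time $T'$ for $B=B_S$. Let $F$ be the set of malicious links with $z>0$. Since $w\ge z$, we have $2z(B)\le3z(F)$. Since $\beta<z\le\beta+1$, the process
$$M=\exp\Big(s\big[\tfrac32\beta(F)+\tfrac32|F|-\beta(B)\big]\Big)$$
is at least $1$ at time $T'$.

For fixed $B$ and $F$, conditional independence makes $M$ a supermartingale with $EM_T\le\rho_1^{|B|}\rho_2^{|F|}$. Apply Ville's inequality, and sum over all $B\subseteq E_{\mathcal L}$ with $|B|\ge\lambda$ and all $F\subseteq E_{\mathcal M}$. The total is at most
$$\sum_{a\ge\lambda}\frac{(|E_{\mathcal L}|\rho_1)^a}{a!}\,(1+\rho_2)^{|E_{\mathcal M}|}\le(n^2\rho_1)^\lambda e^{|E_{\mathcal L}|\rho_1+|E_{\mathcal M}|\rho_2}\le e\,(n^2\rho_1)^\lambda .$$

If (G2) fails for $m$, then the supermartingale $\exp(s'[\beta(B_m)+|B_m|])$ exceeds $1$. Its mean at time $T$ is at most $\rho_3^{|B_m|}\le\rho_3^\mu$. Apply Ville's inequality and sum over $m$. ∎

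The next lemma separates true statements from forged ones.

**Lemma 2.** Consider Step 1 with any integer weights $w_{ij}\in[0,T]$ fixed at time $T$.

(a) A statement asserted by no legitimate agent has support at most $3n\,w(E_{\mathcal M})$ at every legitimate agent.

(b) Let $|\mathcal L|\ge2$ and $\Lambda=\min_Sw(B_S)$. With probability at least $1-\frac12e^{-nT^2}$, every statement asserted by a legitimate agent has support at least $2n\Lambda$ at every legitimate agent.

*Proof.* Fix a statement. For $S\subseteq\mathcal L$, let $V_S(r)$ be the sum of the subspaces held by the agents of $S$ after $r$ rounds.

(a) We have $V_{\mathcal L}(0)=\{0\}$. Only vectors drawn on malicious links can enlarge $V_{\mathcal L}$, and there are $w(E_{\mathcal M})$ of them per round.

(b) Fix a nonempty $S\subsetneq\mathcal L$ and a round $r+1$. Expose, in a fixed order, the first $\Lambda$ vectors drawn on the links of $B_S$ in this round. At each moment, let $Y$ be the span of $V_S(r)$ and the vectors already exposed.

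Call a draw from $V_{\{j\}}(r)$ *wasted* if it lies in $Y$ although $V_{\{j\}}(r)\not\subseteq Y$. This has conditional probability at most $1/|\mathbb F|$. A singleton cut shows that $\Lambda\le nT$. There are at most $n^2$ asserted statements, $2^n$ sets and $3n$ rounds. Hence some draw is wasted with probability at most $3n^42^nT/|\mathbb F|\le\frac12e^{-nT^2}$.

Assume that no draw is wasted. We prove by induction on $r\le3n$ that
$$\dim V_S(r)\ge\Lambda(r+|S|-n)\qquad\text{for all nonempty }S\subseteq\mathcal L. \tag{1}$$
For $r=0$ the right side is nonpositive. For $S=\mathcal L$ the left side is $N\ge3n\Lambda$, because $S$ contains the asserting agent.

Now let $S\ne\mathcal L$ and put $g=\Lambda(r+1+|S|-n)$. The induction hypothesis gives
$$\dim V_S(r)\ge g-\Lambda,\qquad \dim V_{S\cup\{j\}}(r)\ge g\quad\text{for all } j\in\mathcal L\setminus S.$$
As long as $\dim Y<g$, the space $Y\supseteq V_S(r)$ therefore contains none of these spaces $V_{\{j\}}(r)$. So the next draw increases its dimension. After $\Lambda$ draws we have $\dim Y\ge g$, and $Y\subseteq V_S(r+1)$. This proves (1). Finally, take $r=3n$ and $S=\{i\}$. ∎

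**Proposition 1.** Suppose that $T$ is good and, if $|\mathcal L|\ge2$, that the event in Lemma 2(b) holds. Then $\hat{\mathcal L}_i=\mathcal L$ and $x_i(T+4n)=x^*$ for all $i\in\mathcal L$.

*Proof.* Let $\Sigma^*$ be the set of statements asserted by legitimate agents, and put $\ell^*=3n\,w(E_{\mathcal M})+1$. Lemma 2 and (G1) give $\Sigma_{\ell^*}=\Sigma^*$ at every legitimate agent. This also holds when $|\mathcal L|=1$, since the agent's own statements then have support $N\ge\ell^*$. By (G2), $\Sigma^*$ is closed.

If $\ell\ge\ell^*$ and $\Sigma_\ell$ is closed, then $\Sigma_\ell$ consists of the true scores of a set $U\subseteq\mathcal L$. Were $U\ne\mathcal L$, summing the closure inequalities over $j\in\mathcal L\setminus U$ would give $z(B_U)\le0$, contrary to (G1). Hence $\hat{\mathcal L}_i=\mathcal L$.

In Step 3 the legitimate agents therefore listen exactly to their legitimate neighbors. By strong connectivity, each of them collects exactly the true records of $\mathcal L$. ∎

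We can now state the main convergence result.

**Theorem 1 (Exact consensus).** Under Assumption 1, Protocol 1 has the following properties for every attack and any number of malicious agents.

(a) For every integer $T\ge6+2\ln(8n^2)/C(\gamma)$,
$$\mathbb P\big(x_i(t)\ne x^*\text{ for some }i\in\mathcal L,\ t\ge T+4n\big)\le\varepsilon(T),$$
where
$$\varepsilon(T)=3\big(n^2e^{-C(\gamma)T}\big)^{\lambda}+n\big(4e^{-C(c)(T-2)}\big)^{\mu}+e^{-nT^2}.$$
Thus $x^*$ is reached exactly, in almost surely finite time. The exponent is at least $\min\{\lambda C(\gamma),\mu C(c)\}\ge kC(\gamma)$.

(b) Consider a scenario with law $P$ on all legitimate links and law $Q$ on all malicious links. If $s>0$ and $\psi_Q(3s/2)>0$, then the exponent is at least $\min\{\lambda\psi_P(s),\mu J_Q\}$.

*Proof.* Since $\sum_{T'\ge T}\frac12e^{-nT'^2}\le e^{-nT^2}$, Proposition 1 and Lemma 2 reduce both parts to Lemma 1.

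For (b), we may assume $\psi_P(s)>0$. Take $a_1=\psi_P(s)$, $a_2=\psi_Q(3s/2)$ and $a_3=\psi_Q(s')$, and let $\psi_Q(s')$ approach $J_Q$.

For (a), fix $a\in(0,1/2)$ and put $p=1/2+a$, $q=1/2-a$ and $s_a=\ln(p/q)$. Let $X\in[-1/2,1/2]$ have mean at most $-a$, and let $\theta\ge0$. Convexity gives
$$Ee^{\theta s_aX}\le qe^{\theta s_a/2}+pe^{-\theta s_a/2}=e^{-C(a)}\cosh\frac{(\theta-1)s_a}{2}.$$
For $\theta=1$ the right side is $e^{-C(a)}$. For $\theta=3/2$ it is at most $e^{-C(a)/2}$, because $\cosh^2(s_a/4)\le\cosh(s_a/2)=e^{C(a)}$.

So Lemma 1 applies with
$$s=s_\gamma,\quad s'=s_{|c|},\quad a_1=C(\gamma),\quad a_2=C(\gamma)/2,\quad a_3=C(c).$$
Since $e^{s_a}\le1/(pq)=4e^{2C(a)}$, we have $\rho_2\le8e^{-C(\gamma)(T-6)/2}$ and $\rho_3\le4e^{-C(c)(T-2)}$. The condition on $T$ now gives $\rho_1,\rho_2\le n^{-2}$ and $\rho_3\le1$. ∎

The same estimate improves the deviation bound for the linear iteration of [1].

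**Corollary 1 (Deviation).** Let $T$ be as in Theorem 1(a). Start the iteration of [1] from $x_{\mathcal L}(0)$ at time $T+3n$, using as trusted neighborhood the set $\mathcal N_i\cap\hat{\mathcal L}_i$ from the latest completed Step 2. With probability at least $1-\varepsilon(T)$, its deviation from the nominal trajectory is zero at all times.

*Proof.* With this probability, every run launched at or after time $T$ gives $\hat{\mathcal L}_i=\mathcal L$ for all $i\in\mathcal L$. All weights are then nominal. ∎

**Remark 1.** Suppose that Step 1 lasts $(h+1)n$ rounds, with $N$ and the bound on $|\mathbb F|$ multiplied by $(h+1)/3$. Lemma 2 then compares $hn\Lambda$ with $(h+1)n\,w(E_{\mathcal M})$, so $1+1/h$ replaces $3/2$ in (G1) and Lemma 1. Taking $h=2+\lfloor\ln T\rfloor$ adds a delay of $O(n\ln T)$. By continuity, it weakens the condition in Theorem 1(b) to $\psi_Q(s)>0$.

### B. A Converse for Every Network

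Let $D$ denote relative entropy. Call two scenarios $\omega,\omega'$ on $\mathbb V$ *compatible* if $\mathcal L\cap\mathcal L'$ is nonempty and its agents have the same neighborhoods and initial values in both.

**Lemma 3.** Fix a protocol and compatible scenarios $\omega,\omega'$. There are attacks under which the two executions are the same function of the observations made by $\mathcal L\cap\mathcal L'$ and of independent auxiliary randomness with a common law.

Moreover, let $B$ be the set of links with receiver in $\mathcal L\cap\mathcal L'$ whose laws differ. Let $\nu$ be a bounded stopping time of an agent in $\mathcal L\cap\mathcal L'$, and let $H$ be an event that this agent has decided by time $\nu$. Then
$$\mathbb P(H)\ln\frac1{\mathbb P'(H)}\le\ln2+E[\nu]\sum_{e\in B}D(P_e\|P'_e). \tag{2}$$

*Proof.* In $\omega$, the malicious agents in $\mathcal L'\setminus\mathcal L$ follow the protocol as they would in $\omega'$, generating their own trust observations. In $\omega'$, the agents in $\mathcal L\setminus\mathcal L'$ follow it as they would in $\omega$. All other malicious agents stay silent. In both cases all of $\mathcal L\cup\mathcal L'$ runs the same protocol on the same links, which proves the first claim.

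By the chain rule, the relative entropy between the executions stopped at $\nu$ is at most $E[\nu]\sum_{e\in B}D(P_e\|P'_e)$. By data processing, it is at least $D(\mathrm{Ber}(\mathbb P(H))\|\mathrm{Ber}(\mathbb P'(H)))$. The latter is at least $\mathbb P(H)\ln(1/\mathbb P'(H))-\ln2$. ∎

**Lemma 4.** Give nonnegative costs to the links of a scenario $\omega$. For Lebesgue-almost all initial values, there is a critical set $B$ of minimum cost with the following property.

Choose any laws $R_e$, $e\in B$, with means strictly on the opposite side of $1/2$. Then there is a compatible scenario $\omega'$ with $x^*(\omega')\ne x^*(\omega)$, in which the observations of $\mathcal L\cap\mathcal L'$ change only on $B$, to the laws $R_e$. Neither $\mathcal L'$, nor $x^*(\omega')$, nor the attack of Lemma 3 in $\omega$ depends on the $R_e$.

*Proof.* Suppose first that some $B_m$ has minimum cost. Take $\mathcal L'=\mathcal L\cup\{m\}$. If $m$ hears no agent of $\mathcal L$, let it hear one in $\omega'$. Then $\mathcal L'$ is strongly connected. Fix any admissible laws for the observations of $m$. Since $m$ has positive Perron weight, we can choose $x_m(0)$ so that the nominal values differ.

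Otherwise, choose $S$ minimal under inclusion such that $B_S$ has minimum cost. Then $\mathbb G_S$ is strongly connected. If it were not, it would have a strong component $S_0\subsetneq S$ that hears no agent of $S\setminus S_0$. This would give $B_{S_0}\subseteq B_S$, contradicting minimality.

Take $\mathcal L'=S$. The value $x^*(\omega)$ depends on the initial values in $\mathcal L\setminus S$, whereas $x^*(\omega')$ does not. So the two values differ outside a hyperplane. ∎

**Theorem 2 (Converse).** Consider any consistent protocol, any network, and any two-sided laws $P_e$. For almost all initial values, the exponent is at most
$$\min_{B\text{ critical}}\ \sum_{e\in B}J_{P_e}.$$

*Proof.* Apply Lemma 4 with costs $J_{P_e}$. For $e\in B$, let $R_e$ be the exponential tilt of $P_e$ towards the opposite side of $1/2$, with parameter $s>s_{P_e}$. Its mean lies strictly on the opposite side, because $\psi_{P_e}'(s)<0$. Moreover,
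$$D(R_e\|P_e)=\psi_{P_e}(s)-s\psi_{P_e}'(s)\longrightarrow J_{P_e}\qquad\text{as } s\downarrow s_{P_e}.$$

Fix $i\in\mathcal L\cap\mathcal L'$ and put $\epsilon=|x^*(\omega)-x^*(\omega')|/2$. Let $H_t$ be the event $|x_i(t)-x^*(\omega')|<\epsilon$. Consistency gives $\mathbb P'(H_t)\to1$. Inequality (2), with the scenarios exchanged and $\nu=t$, yields
$$\limsup_{t\to\infty}-\tfrac1t\ln\mathbb P(H_t)\le\sum_{e\in B}D(R_e\|P_e).$$
In $\omega$, the event $H_t$ implies an error larger than $\epsilon$, and its probability does not depend on the tilts. Let each tilt parameter decrease to $s_{P_e}$. ∎

**Corollary 2 (Optimal exponent).** On every network, and for almost all initial values, the following hold.

(a) The largest exponent that a consistent protocol can guarantee over all laws with $\min\{d,|c|\}\ge\gamma$ is exactly $kC(\gamma)$.

(b) In a Bernoulli scenario with $d\le|c|$ or $\mu\le\lambda$, the optimal exponent is $\min\{\lambda C(d),\mu C(c)\}$.

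(c) For two-sided laws $P,Q$ as in Theorem 1(b), with $\psi_Q(s_P)>0$, the optimal exponent is $\min\{\lambda J_P,\mu J_Q\}$. In particular, it is $kJ_P$ when $Q$ is the mirror image of $P$ about $1/2$.

*Proof.* Theorem 2 gives the upper bounds, using Bernoulli laws with $d=-c=\gamma$ for (a). Theorem 1(a) attains (a) and (b). Theorem 1(b) with Remark 1 attains (c). ∎

### C. The Range of Optimality

One might hope to attain the bound of Theorem 2 for all $c$ and $d$. Part (b) below shows that this is impossible, and part (c) shows that a constant fraction is attainable. Part (a) shows that the minimax exponent $kC(\gamma)$ persists when the statistics are homogeneous and known.

**Proposition 2.** In (a) and (b), the protocol may know the graph, $c$ and $d$.

(a) For every $k\ge1$ and $\gamma$, there are two undirected Bernoulli scenarios with this value of $k$ and with $d=-c=\gamma$, such that no protocol has exponent above $kC(\gamma)$ in both.

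(b) For every $d$ and all sufficiently small $|c|$, there are two undirected Bernoulli scenarios with $\min\{\lambda C(d),\mu C(c)\}=C(d)$, such that no protocol has exponent at least $C(d)$ in both.

(c) With the weights $w_{ij}=\lceil\max\{z_{ij},0\}^2/T\rceil$, Protocol 1 has exponent at least $\min\{\lambda d^2/3,\mu C(c)\}$ under Assumption 1. For $d\le1/4$, this is at least $\frac17\min\{\lambda C(d),\mu C(c)\}$.

*Proof.* For (a) and (b) we use Chernoff's theorem [18, Sec. 11.9]. The least sum of error probabilities in testing between two finitely supported laws $\Pi,\Pi'$ from i.i.d. samples has exponent
$$-\min_{0\le s\le1}\ln\sum\Pi^s\,\Pi'^{\,1-s}.$$
In both examples, convexity and symmetry place the minimum at $s=1/2$. Choose initial values with different nominal values. By Lemma 3, rounding the state of an agent in $\mathcal L\cap\mathcal L'$ to the nearer nominal value is such a test.

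(a) Take a clique on $k+1$ vertices and one more vertex adjacent to $k$ of them. Let $\mathcal L$ be the clique and $\mathcal L'=\mathbb V$. Both scenarios have $\min\{\lambda,\mu\}=k$. Exactly $k$ laws change from $\mathrm{Ber}(1/2-\gamma)$ to $\mathrm{Ber}(1/2+\gamma)$, so the testing exponent is $kC(\gamma)$.

(b) Take a clique on two disjoint sets $A,A'$ of a common size at least $C(d)/C(c)$. Add a vertex $i$ adjacent to one vertex of each set. Let $\mathcal L=A\cup\{i\}$ and $\mathcal L'=A'\cup\{i\}$. Both scenarios have $\lambda=1$ and $\mu\ge|A|$.

The laws on the two links of $i$ are exchanged between the scenarios. With $p=1/2+d$ and $q=1/2+c$, the testing exponent is
$$-2\ln\Big(\sqrt{pq}+\sqrt{(1-p)(1-q)}\Big).$$
As $c\to0$, this tends to $-\ln\frac{1+e^{-C(d)}}2<C(d)$.

(c) The weights are integers in $[0,T]$, so Lemma 2 and Proposition 1 still apply. The bound on (G2) in Lemma 1 is unchanged. We bound the failure of (G1) by the Azuma–Hoeffding inequality.

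First, $\mathbb P(z(B_S)\le0)\le e^{-2\lambda d^2T}$.

Second, fix $B_0\subseteq B_S$ of size $\lambda$. If $w(B_S)\le\lambda d^2T/4$, then Cauchy–Schwarz gives $\beta(B_0)\le\sqrt{\lambda T\,w(B_S)}\le\lambda dT/2$. This has probability at most $e^{-\lambda d^2T/2}$.

Third, let $z^+$ be the vector of positive parts of the scores on $E_{\mathcal M}$. For a fixed vector $u$, the event $z^+=u$ implies $\langle u,\beta\rangle\ge\|u\|^2-n\|u\|$. When $\|u\|\ge n$, its probability is thus at most $e^{-2(\|u\|-n)^2/T}$. The event $w(E_{\mathcal M})\ge\lambda d^2T/6$ forces $\|z^+\|^2\ge\lambda d^2T^2/6-n^2T$. Summing over at most $(T+1)^{n^2}$ vectors bounds its probability by $e^{-\lambda d^2T/3+O(\ln T)}$.

Outside these events (G1) holds. Finally, $C(d)\le7d^2/3$ for $d\le1/4$. ∎

### D. The Optimal Time to Certify Consensus

For Problem 2 we obtain an exact answer with no restriction on the laws. In a scenario, define
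$$I_e=\max_{|\theta|\le2}E_{P_e}\ln\big(1+\theta(\alpha-\tfrac12)\big),\qquad \Gamma=\min_{B\text{ critical}}\ \sum_{e\in B}I_e .$$
The duality theorem of Honda and Takemura [19] states that $I_e$ is the infimum of $D(P_e\|R)$ over laws $R$ on $[0,1]$ whose mean equals $1/2$ or lies on the opposite side of it. The mean can be required to lie strictly on the opposite side. Indeed, mixing $R$ with an endpoint mass of weight $\zeta$ raises the divergence by at most $-\ln(1-\zeta)$. Pinsker's inequality gives $\Gamma\ge2\min\{\lambda d^2,\mu c^2\}$.

**Protocol 2.** Put $b=\ln(e/\delta)$ and
$$Y^\pm_{ij}(T)=\frac12\int_0^2\prod_{t<T}\Big(1\pm\theta\big(\alpha_{ij}(t)-\tfrac12\big)\Big)d\theta,\qquad y_{ij}^\pm=\max\Big\{0,\ln\frac{Y_{ij}^\pm}{n^2}\Big\}.$$
At every time $T\ge1$, launch the following run of $2n$ rounds.

*Step 1 (proposal, $n$ rounds).* Flood the records $(u,x_u(0),\mathcal N_u,(y^+_{uj},y^-_{uj})_{j\in\mathcal N_u})$. Agent $i$ listens only to neighbors with $\beta_{ij}(T)\ge0$. It keeps its own record and the first well-formed record for each other index. This gives a *table* with an index set $U\ni i$.

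*Step 2 (test).* The table *passes* if its entries satisfy both of the following:

- **(T1)** For every nonempty $S\subsetneq U$, the sum of $y^+_{uj}$ over $u\in S$ and $j\in\mathcal N_u\cap(U\setminus S)$ is at least $b$.
- **(T2)** For every $j\notin U$ heard by some agent of $U$, the sum of $y^-_{uj}$ over the agents $u\in U$ that hear $j$ is at least $b$.

Condition (T1) is a minimum cut computation, so the test takes polynomial time.

*Step 3 (confirmation, $n$ rounds).* An agent starts *active* if its table passes. In each round, active agents broadcast their tables. An agent stays active only if it receives a table identical to its own from every neighbor in $U$. An agent that is active at the end commits to the nominal value of its table, unless it has already committed.

**Lemma 5.** Protocol 2 is $\delta$-safe.

*Proof.* Let $\tilde Y_e$ be $Y_e^-$ on legitimate links and $Y_e^+$ on malicious links, and define $\tilde y_e$ likewise. Thus $\tilde y_e$ is the evidence for the wrong classification of $e$.

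Each $\tilde Y_e$ is a nonnegative supermartingale starting at $1$. By independence, $\prod_e(1+\tilde Y_e/n^2)$ is a nonnegative supermartingale, and its initial value is at most $e$. It dominates $\exp(\sum_e\tilde y_e)$. By Ville's inequality, with probability at least $1-\delta$,
$$\sum_e\tilde y_e(T)<b\qquad\text{for all }T. \tag{3}$$

Assume (3), and suppose that $i\in\mathcal L$ commits using a table with index set $U$. Let $S$ be the set of agents from which a message can reach $i$ along a path inside $U\cap\mathcal L$, including $i$ itself.

By induction on $r$, an agent of $S$ at distance $r\le n-1$ from $i$ was active after round $n-r$ of Step 3 and held the same table. Every legitimate agent's table contains its own true record. Hence the records of $S$ in the table of $i$ are true.

If $S\ne U$, then every agent of $U\setminus S$ heard by $S$ is malicious, by the definition of $S$. So (T1) contradicts (3). Hence $S=U\subseteq\mathcal L$.

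If $U\ne\mathcal L$, strong connectivity gives a legitimate agent outside $U$ that is heard by $U$. Then (T2) contradicts (3). Therefore the table is the true table of $\mathcal L$, and $i$ commits to $x^*$. ∎

**Theorem 3 (Optimal certification time).** In every scenario, Protocol 2 satisfies
$$\limsup_{\delta\to0}\ \sup_{\text{attacks}}\frac{E\tau}{\ln(1/\delta)}\le\frac1\Gamma .$$
Conversely, for every network, all laws, and almost all initial values, every $\delta$-safe protocol admits an attack under which
$$E\tau\ge\frac{(1-\delta)\ln(1/\delta)-\ln2}{\Gamma}.$$

*Proof.* Fix $\epsilon\in(0,1/3)$ and a legitimate link $e$. The function $f(\theta)=E\ln(1+\theta(\alpha-1/2))$ is concave and vanishes at $0$. It attains its maximum $I_e$ at some $\theta^*\in(0,2]$. Hence $f\ge(1-2\epsilon)I_e$ on the interval $\Theta=[(1-2\epsilon)\theta^*,(1-\epsilon)\theta^*]$.

Jensen's inequality gives
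$$\ln Y_e^+(T)\ge\ln\frac{|\Theta|}2+\sum_{t<T}\varphi(\alpha_e(t)),\qquad \varphi(\alpha)=\frac1{|\Theta|}\int_\Theta\ln\big(1+\theta(\alpha-\tfrac12)\big)d\theta .$$
The function $\varphi$ is bounded and has mean at least $(1-2\epsilon)I_e$. By Hoeffding's inequality, the probability that $y_e^+(T)<(1-3\epsilon)I_eT$ decays exponentially in $T$. The same holds for $y_e^-$ on malicious links, and for the event that $\beta_e(T)$ has the wrong sign.

Let $T_\epsilon$ be the last time at which any of these events occurs. It has finite mean, and it depends on neither $\delta$ nor the attack. Consider a run launched at $T>T_\epsilon$ with $(1-3\epsilon)\Gamma T\ge b$. Step 1 gives every legitimate agent the true table. This table passes, and all legitimate agents stay active. Thus
$$E\tau\le ET_\epsilon+\frac{\ln(e/\delta)}{(1-3\epsilon)\Gamma}+2n+1 .$$
Let $\delta\to0$ and then $\epsilon\to0$.

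For the converse, apply Lemma 4 with costs $I_e$. By duality, for any $\zeta>0$ we can choose the laws $R_e$ with $\sum_{e\in B}D(P_e\|R_e)\le\Gamma+\zeta$. Let $\tau_i$ be the commitment time of an agent $i\in\mathcal L\cap\mathcal L'$. We may assume $E\tau_i<\infty$.

Let $H_t$ be the event that $i$ commits to $x^*(\omega)$ by time $t$. Safety gives $\mathbb P'(H_t)\le\delta$ and $\lim_t\mathbb P(H_t)\ge1-\delta$. Apply (2) with $\nu=\min\{\tau_i,t\}$ and let $t\to\infty$. This yields
$$(1-\delta)\ln(1/\delta)\le\ln2+(\Gamma+\zeta)E\tau_i.$$
The attack does not depend on $\zeta$, so we may let $\zeta\to0$. ∎

## IV. Numerical Example

We evaluate the formulas on the network simulated in [1]. It has 15 legitimate agents, and every malicious agent is heard by all of them, so $\mu=15$.

The legitimate graph has minimum degree 3 and contains the cycle $1,2,\dots,15$. Its chords form two connected components, $\{3,5,7,11,15\}$ and the complement of this set. A cut with two edges would split the cycle into two arcs without crossing a chord. Neither component is an arc, so $\lambda=3$.

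With $d=-c=0.05$, the exponent that can be guaranteed from the means alone rises from $0.005$ to the optimal value $3C(0.05)\approx0.0151$. The uniform laws used in those simulations are mirror images of each other. By Corollary 2(c), their optimal exponent is $3J_P$, three times the single-link exponent.

## V. Discussion

The gain from pooling is limited by the weakest critical set. A bridge in the legitimate network gives $k=1$, as does a malicious agent heard by only one legitimate agent. Corollary 2(a) shows that no protocol can then guarantee more than the single-link exponent. In undirected networks, Lemma 4 never changes the graph, so the converses hold even when the graph is known.

Both protocols recover the legitimate graph and its initial values. They can therefore compute the plain average, or any other function of these data, in place of $x^*$.

Three limitations remain.

- Outside the cases of Corollary 2, we do not determine the best fixed-time exponents for individual laws. Proposition 2(b) shows that the bound of Theorem 2 cannot be attained in all scenarios at once.
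- We do not claim that the initial delay in Theorem 1, of order $n+\gamma^{-2}\ln n$, is optimal.
- Our messages have polynomial size but are much longer than the single number used in [1]. We do not know whether short messages suffice.

## VI. Conclusion

With trust observations, connectivity no longer limits how many malicious agents can be tolerated, but it determines how fast they can be overcome. On every network, the optimal guaranteed error exponent is $kC(\gamma)$, and the optimal expected time to certify the nominal value is $(1+o(1))\ln(1/\delta)/\Gamma$. Both are attained by protocols that know neither the graph nor the trust statistics and use polynomial computation per round.
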